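\documentclass[12pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, enumerate}

\title{The radiation field on non-product cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Odd}{\mathcal{O}}
\newcommand{\Even}{\mathcal{E}}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\zf}{\mathrm{zf}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\bface}{\mathrm{bf}}
\newcommand{\Xres}{X_{\mathrm{res}}}
\newcommand{\sn}{\mathsf{p}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
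\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study the wave equation on a manifold with conic singularities and an
asymptotically conic end, assuming no product structure. We show that the
radiation field has a complete late-time expansion for all regular data if and
only if the cutoff resolvent is polynomially bounded. The solution is then
polyhomogeneous at every face of a compactified spacetime, including the conic
one. The result holds in all dimensions $n\geq2$ and allows inverse-square
potentials. On product cones, we show that the asymptotic series of Baskin and
Marzuola converges, and we compute its coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The product cone $C(Z)$ over a closed connected Riemannian manifold $(Z,k)$ is
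$(0,\infty)\times Z$ with the metric $dr^2+r^2k$. We work on a general
\emph{conic manifold} $X$ of dimension $n\geq 2$. It has finitely many cone
points and one end, on which the metric is
\[
dr^2+r^2k(1/r)
\]
for a smooth family of metrics $k(\rho)$ on $Z$. Let $P$ be the Friedrichs
extension of $\Delta+V$, where $V$ is an \emph{admissible} potential. These
terms are defined in Section~\ref{sec:geometry}. The potential $V=0$ is always
admissible, and $V$ may have inverse-square size at the cone points and at
infinity. We consider
\begin{equation}\label{eq:IVP}
(\partial_t^2+P)w=0,\qquad (w,\partial_tw)|_{t=0}=(w_0,w_1)\in
\cD_c^\infty\times\cD_c^\infty .
\end{equation}
Here $\cD_c^\infty$ consists of the elements of
$\cD^\infty=\bigcap_j\operatorname{Dom}P^j$ that vanish for large $r$. It
contains $C_c^\infty(X)$, and also data that reach the cone points. The
Friedlander radiation field \cite{F} of $w$ is
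\[
\cR_+[w](s,z)=\lim_{r\to\infty}r^{(n-1)/2}w(s+r,r,z).
\]

Its decay rates are built from the eigenvalues $\nu_0<\nu_1\leq\cdots$ of
\begin{equation}\label{eq:nu}
\nu=\Big(\Delta_{k(0)}+V_Z+\tfrac{(n-2)^2}{4}\Big)^{1/2},\qquad
V_Z=\lim_{r\to\infty}r^2V.
\end{equation}
We fix corresponding real orthonormal eigenfunctions $b_j$, with $b_0>0$, and put
\begin{align*}
\Odd&=\{l+\nu_{j_1}+\dots+\nu_{j_m}: l\in\N,\ m\text{ odd}\},\\
\Even&=\{l+\nu_{j_1}+\dots+\nu_{j_m}: l\in\N,\ m\geq2\text{ even}\}.
\end{align*}
We write $R(\sigma)=(P-\sigma^2)^{-1}$ for $\Im\sigma>0$, and use the same
symbol for its boundary values at real $\sigma\neq0$.

\begin{theorem}\label{thm:main}
On any conic manifold with an admissible potential, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item For each cutoff $\chi_\Lambda$ to a region $r\leq2\Lambda$ there is an $M$
such that $\norm{\chi_\Lambda R(\sigma)\chi_\Lambda}_{L^2\to L^2}\leq\sigma^M$
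for all large real $\sigma$.
\item For every solution of \eqref{eq:IVP} there is an expansion
\[
\cR_+[w](s,z)\sim\sum_{\beta\in\Odd}\sum_{l=0}^{l_\beta}
a_{\beta l}(z)\,s^{-\frac12-\beta}(\log s)^l,\qquad s\to+\infty,
\]
which may be differentiated term by term.
\item For every solution of \eqref{eq:IVP},
$\partial_s\cR_+[w]\in L^1(\R_s;L^2(Z))$.
\end{enumerate}
\end{theorem}

We prove more in Theorem~\ref{thm:refined}. Under (i), $w$ has joint expansions
at null infinity, along timelike rays, on spatially bounded sets, and at the
cone points. Its leading term in all the late-time regimes is
\begin{equation}\label{eq:leading}
w_{\mathrm{lead}}=\frac{\sqrt\pi}{\Gamma(1+\nu_0)\Gamma(\frac12-\nu_0)}\,
\frac{\ang{w_1,\psi}\,\psi}{(t^2-r^2)^{\nu_0+1/2}},
\end{equation}
where $P\psi=0$ and $\psi\sim r^{\nu_0-(n-2)/2}b_0$ at infinity.

One might hope for an expansion on every conic manifold. The next result shows
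that this fails, and it verifies (i) on a class that contains all product cones.

\begin{theorem}\label{thm:examples}
Let $X=(0,\infty)_x\times Z$ be a conic manifold with metric $dx^2+\gamma(x)$.
If $\partial_x\gamma>0$, then \textup{(i)} holds for every admissible $V$. On
the other hand, every product cone can be changed on a compact subset of
$(0,\infty)\times Z$ so that \textup{(i)--(iii)} fail with $V=0$.
\end{theorem}

For $V=0$, condition (i) is also known on smooth nontrapping manifolds
\cite{VZ} and on the manifolds with several cone points treated in \cite{BW}.

Baskin and Marzuola \cite{BM} proved (ii) on product cones, for data in
$C_c^\infty(X)$. Their exponents are $\frac12+\nu_j+l$ with
$\nu_j\notin\frac12+\mathbb Z$, and there are no logarithms. In that setting
the expansion is an identity, and it needs no smoothness of the data.

\begin{theorem}\label{thm:product}
Let $X=C(Z)$, $V=0$, $w_0=0$, and let $w_1\in L^2$ be supported in $r\leq r_1$.
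Set
\[
\mu_{j,m}=\ang{w_1,r^{\nu_j-\frac{n-2}2+2m}b_j},\qquad
c_{jml}=\frac{\cos(\pi\nu_j)\,\Gamma(\frac12+\nu_j+2m+l)}
{\sqrt\pi\,m!\,l!\,\Gamma(1+\nu_j+m)}.
\]
Then, for $s=t-r>r_1$,
\begin{align*}
r^{\frac{n-1}2}w&=\sum_{j,m,l\geq0}c_{jml}\,\mu_{j,m+l}\,
r^{\frac12+\nu_j+2m}(t^2-r^2)^{-\frac12-\nu_j-2m-l}\,b_j,\\
\cR_+[w]&=\sum_{j,m\geq0}c_{jm0}\,\mu_{j,m}\,(2s)^{-\frac12-\nu_j-2m}\,b_j .
\end{align*}
Both series converge absolutely and uniformly on $s\geq r_2$ for each
$r_2>r_1$. The solution with data $(w_1,0)$ is obtained by termwise
differentiation in time.
\end{theorem}

In particular, every exponent listed in \cite{BM} occurs.
Theorem~\ref{thm:product} is a short consequence of the kernel formula of
Cheeger and Taylor \cite{CT}, a route suggested in \cite{BM}. The main work of
this paper lies in Theorem~\ref{thm:main}.

The proof in \cite{BM} follows Baskin--Vasy--Wunsch \cite{BVW} and rests on
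dilation invariance. It gives conormality, but no expansion, at the cone point.
Baskin, Gell-Redman and Marzuola \cite{BGM} used it to find sharp decay rates
for exact inverse-square potentials (see also Gajic \cite{Gaj}). They
conjectured \cite[Remark~1.2]{BGM} that these rates survive perturbations of
the metric and the potential. Formula \eqref{eq:leading} confirms this for the
operators considered here when (i) holds and $\nu_0\notin\frac12+\mathbb Z$.

Without cone points, much is known. Guillarmou--Hassell--Sikora \cite{GHS} and
Vasy \cite{V} analyzed the resolvent at low energy, and Sher \cite{Sh} treated
surfaces away from the spectrum. Hintz \cite{H1,H2} found leading late-time
profiles for a wide class of stationary equations. The closest result to ours
is due to Sussman \cite{S}. He obtains complete low-energy expansions on smooth
asymptotically conic manifolds of dimension $n\geq3$ with short-range
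potentials, and he points out that complete expansions for waves follow. In
that case the implication (i)$\Rightarrow$(ii) is essentially his. Related work
includes \cite{LS} on the Schr\"odinger equation, \cite{CDY} on passing from
resolvent expansions to wave expansions, \cite{Gau} on radially symmetric
backgrounds in two dimensions, and \cite{H3} on expansions at cone points for
finite times.

To our knowledge, the new features of Theorem~\ref{thm:main} are these. It gives
complete expansions in the presence of non-product cone points and
inverse-square potentials. It includes $n=2$, where zero is a resonance.
Finally, its high-energy hypothesis is necessary as well as sufficient; compare
the equivalence of local energy decay and resolvent bounds in \cite{MST}. We do
not treat time-dependent metrics. Outside the product case, we do not decide
which coefficients after \eqref{eq:leading} are nonzero.

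\subsection{A sketch of the proof of Theorem~\ref{thm:main}}

We take the Fourier transform in $s$ and study the resolvent conjugated by
$e^{i\sigma r}$, as in \cite{V}. One multiplier identity, of the type used by
Ikebe--Sait\=o \cite{IS} and Dafermos--Rodnianski \cite{DR}, controls the
solution on the end by its $L^2$ norm on a bounded set. The cone points enter
only through the space $\cD^\infty$, so no propagation estimates are needed
there. A compactness argument then bounds the resolvent by a power of
$1/\sigma$ at low energy.

This crude bound suffices because we construct approximate solutions with
errors of arbitrarily high order in $\sigma$. The construction alternates
between the zero-energy problem on $X$ and the unit-energy problem on $C(Z)$.
This algorithm is due to Hintz \cite{H1} and Sussman \cite{S}; we add a step
that handles the resonance when $n=2$. Inverting the Fourier transform gives
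the expansion. For the converse, we observe that $\ang{\cos(t\sqrt P)f,f}$ is an
autocorrelation of the radiation field.

Sections~\ref{sec:geometry}--\ref{sec:operators} describe the geometry, the
expansions, and the operators. Section~\ref{sec:resolvent} contains the
resolvent estimates and Section~\ref{sec:low} the low-energy expansion.
Theorems~\ref{thm:examples} and~\ref{thm:product} are proved in
Section~\ref{sec:examples}, and Theorem~\ref{thm:main} in
Section~\ref{sec:proof}.

\subsection{Notation}

Laplacians are nonnegative, $\N=\{0,1,\dots\}$, and $D=r\partial_r$. Inner
products are linear in the first slot. Inside radial integrals, unlabelled
norms are those of $L^2(Z,k(0))$. We write
$\hat f(\sigma)=\int e^{i\sigma t}f(t)\,dt$. We fix a smooth
$\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and
set $\chi_\Lambda=\chi(r/\Lambda)$ for large $\Lambda$.

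\section{Conic geometry}\label{sec:geometry}

\begin{definition}
A \emph{conic manifold} is a connected Riemannian manifold $X$ which, outside
a compact set, is the disjoint union of
\[
\big((0,x_0)\times Y,\ dx^2+x^2k'(x)\big)\quad\text{and}\quad
\big((r_0,\infty)\times Z,\ dr^2+r^2k(1/r)\big).
\]
Here $Y$ and $Z$ are closed manifolds, and the families of metrics $k'$ and $k$
are smooth up to $0$. The manifold $Z$ is connected. The manifold $Y$ has one
component for each cone point and may be empty.
\end{definition}

We take $r_0>1$ and extend $r$ to a smooth function $r\geq1$ on $X$ that equals
$1$ near the cone points. (In Theorem~\ref{thm:product} and its proof, $r$ is
the usual radial variable.) A set is \emph{bounded} if $r$ is bounded on it.
Let $d>0$ be smooth, equal to $x$ near the cone points and to $r$ on the end.

\begin{definition}
A real $V\in C^\infty(X)$ is \emph{admissible} if $x^2V$ is smooth up to $x=0$,
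$r^2V$ is smooth up to $1/r=0$, and one of the following holds.
\begin{enumerate}
\item[(S)] There is a $c>0$ with $\ang{(\Delta+V)u,u}\geq c\norm{u/d}^2$ for all
$u\in C_c^\infty(X)$.
\item[(C)] $n=2$ and $V=0$.
\end{enumerate}
\end{definition}

If $n\geq3$ and $V\geq0$, then (S) follows from the radial Hardy inequality on
the two collars and the Poincar\'e inequality in between. Define $\nu'$ on $Y$
as in \eqref{eq:nu}, with eigenvalues $\nu_j'$. Testing (S) on functions
supported far into either collar gives $\nu_0,\nu_0'>0$. In case (C),
$\nu_0=\nu_0'=0$.

In both cases $P\geq0$, and $0$ is not an eigenvalue. An element $u$ of the form
domain satisfies $\nabla u\in L^2$, and $x^{\epsilon-1}u\in L^2$ near the cone
points for all $\epsilon>0$. Thus the form domain embeds compactly in $L^2$ of
any bounded set. We use finite speed of propagation for $P$ without comment.

\subsection{The spacetime compactification}

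Let $\overline X$ be $X$ with the boundaries $x=0$ and $1/r=0$ attached, and put
$s=t-r$. Attach $s=+\infty$ to $\R_s$, with defining function $1/s$. We let
$\overline M$ be the blow-up of $(-\infty,+\infty]_s\times\overline X$ at the
corner $1/s=1/r=0$. Its faces, with defining functions for $s\geq1$, are
\begin{equation}\label{eq:bdf}
\scri^+:\ \frac{s}{s+r},\qquad C_+:\ \frac1s+\frac1r,\qquad
K_+:\ \frac r{s+r},\qquad \cf:\ x.
\end{equation}
The radial vector fields at these faces are $-r\partial_r$,
$-s\partial_s-r\partial_r$, $-s\partial_s$ and $x\partial_x$, respectively. The
faces $\scri^+$, $C_+$ and $\cf$ are those of \cite{BM}. The face $K_+$, which
also appears in \cite{BGM}, is reached as $t\to\infty$ at a fixed point of $X$.

Replacing $1/s$ by a small frequency $\sigma\in[0,\sigma_0)$ gives a space
$\Xres$. Its faces corresponding to $\scri^+$, $C_+$ and $K_+$ are called
$\bface$, $\tf$ and $\zf$. They have defining functions
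\[
\rho_{\bface}=\frac1{1+\sigma r},\qquad \rho_{\tf}=\sigma+\frac1r,\qquad
\rho_{\zf}=\frac{\sigma r}{1+\sigma r}.
\]
The variable $y=\sigma r$ is a coordinate along $\tf$.

\section{Basics of polyhomogeneity}\label{sec:phg}

A function on a manifold with corners is \emph{conormal}, of order $a_H$ at each
face $H$, if it remains $O(\prod\rho_H^{a_H})$ under repeated application of
vector fields tangent to the boundary. An \emph{exponent set} is a set
$E\subset\R$ with $E+1\subset E$ that has finitely many elements below any
bound. The sets $\Odd$ and $\Even$ are examples. A conormal function is
\emph{polyhomogeneous at $H$ with exponents in $E$} if it has an expansion in
terms $\rho_H^a(\log\rho_H)^l$, with finitely many $l$ for each $a\in E$. The
remainders must have arbitrarily high order at $H$ and fixed orders elsewhere.
We use the following test; see \cite[Chapter~4]{MWC} and \cite[Section~3]{BM}.

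\begin{proposition}[Mazzeo, Melrose]\label{prop:test}
A conormal function $u$ is polyhomogeneous at $H$ with exponents in $E$ if and
only if the following holds. For every $N$ there is a nonzero polynomial $\Pi$
with roots in $E$ such that $\Pi(\rho_H\partial_{\rho_H})u$ has order $N$ at
$H$, and orders independent of $N$ at the other faces. If the roots can be
taken simple, there are no logarithms. If $u$ is polyhomogeneous at two
adjacent faces, then it has a joint expansion at their intersection.
\end{proposition}

We also need standard facts about regular singular equations \cite{APS,Maz}.
Let $A_0\geq0$ be a Laplacian plus a potential on a closed manifold, with
eigenvalues $\lambda_j^2$. Let
\[
Q=Q_0+xQ_1,\qquad Q_0=-(x\partial_x)^2+A_0,
\]
where $Q_1$ is an operator of order at most two in $x\partial_x$ and the
tangential derivatives, with coefficients smooth up to $x=0$.

\begin{lemma}\label{lem:indicial}
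\begin{enumerate}[\upshape(a)]
\item If $h$ is polyhomogeneous with exponents in $E$, there is a
polyhomogeneous $v$ with exponents in $E$ such that $Qv-h=O(x^\infty)$.
\item If $v$ is conormal of order $a$ and $Qv=O(x^\infty)$, then $v$ is
polyhomogeneous with exponents in $(\{\pm\lambda_j\}\cap[a,\infty))+\N$. Its
terms of lowest exponent are annihilated by $Q_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $x^a$ times polynomials in $\ell=\log x$, the operator $Q_0$ acts as
$A_0-a^2-2a\partial_\ell-\partial_\ell^2$. This is surjective, both on
$\ker(A_0-a^2)$ and on its orthogonal complement. Solving order by order and
summing asymptotically gives (a).

The Mellin transform turns $Q_0^{-1}$ into $(A_0-\lambda^2)^{-1}$. This is
meromorphic with poles at $\pm\lambda_j$, and polynomially bounded at infinity
in vertical strips. Suppose $Q_0v$ has an expansion with remainder of order
$a'$. Shifting the contour gives an expansion of $v$ to any order below $a'$,
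whose only new exponents are the $\pm\lambda_j\geq a$. Iterating with
$Q_0v=Qv-xQ_1v$ gives (b).
\end{proof}

\begin{lemma}\label{lem:tips}
Every $u\in\cD^\infty$ is polyhomogeneous at $x=0$ with exponents in
$\{\nu_j'-\frac{n-2}2\}+\N$. The polynomials in Proposition~\ref{prop:test} can
be chosen independently of $u$, with bounds continuous in $u\in\cD^\infty$. In
case \textup{(C)} the term of exponent $0$ is locally constant.
\end{lemma}

\begin{proof}
The functions $v_i=x^{(n-2)/2}P^iu$ lie in $x^{-\epsilon}L^2(dx/x)$ and satisfy
$Qv_i=x^2v_{i+1}$, where $Q$ is as above with $A_0=\nu'^2$. By elliptic
regularity in the variable $\log x$, they are conormal of order $-\epsilon$.
Now apply the iteration in the proof of Lemma~\ref{lem:indicial}(b) to all the
$v_i$ at once. Each step is continuous. In case (C), a leading term $\log x$ is
excluded by $\nabla u\in L^2$.
\end{proof}

\section{The operators $L_\sigma$ and $L_0$}\label{sec:operators}

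Let $U>0$ be smooth on $X$, equal to $1$ near the cone points, and equal to
$(r^{n-2}\,d\mathrm{vol}_{k(1/r)}/d\mathrm{vol}_{k(0)})^{-1/2}$ on the end. Define
\[
L_\sigma=r^2U^{-1}e^{-i\sigma r}(P-\sigma^2)e^{i\sigma r}U
=L_0+\sigma L'+\sigma^2L''.
\]
The operator $L''$ is multiplication by a function of bounded support. On the end,
\begin{equation}\label{eq:L}
L_\sigma=-D^2+A(1/r)-2i\sigma r(D+\tfrac12).
\end{equation}
Here $A(\rho)$ is a smooth family of real symmetric elliptic operators of
second order on $L^2(Z,k(0))$, and $A(0)=\nu^2$. In terms of $\phi=r^{1/2}v$,
the equation $L_\sigma v=h$ reads
\begin{equation}\label{eq:phi}
-\phi''-2i\sigma\phi'+B\phi=r^{-3/2}h,\qquad B=r^{-2}\big(A(1/r)-\tfrac14\big).
\end{equation}

\subsection{Function spaces}

Let $\cH^a$ be the Fr\'echet space of $v$ such that
$\chi_\Lambda Uv\in\cD^\infty$ for all $\Lambda$, and such that
$r^aD^iv\in L^2(dr/r;H^m(Z))$ on the end for all $i,m$. Its basic norm is
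\[
\norm{v}_a=\norm{r^{a-1}Uv}_{L^2(X)}.
\]
Elements of $\cH^a$ are conormal of order $a$ at infinity. A bounded sequence in
$\cH^a$ has a subsequence that converges in every $\cH^{a'}$ with $a'<a$, and
the limit lies in $\cH^a$. Both $L_0$ and $L''$ are continuous on $\cH^a$. We fix
\[
0<\delta<\tfrac14,\qquad \delta\text{ smaller than every positive }\nu_j.
\]

Near the cone points, we regard functions on $X$, $\Xres$ and $\overline M$ as
taking values locally in $\cD^\infty$. Conormality and expansions in $\sigma$ or
$s$ refer to that topology. Expansions of functions on $X$ refer to
$1/r\to0$.

\subsection{Zero energy}

\begin{lemma}\label{lem:zero}
\begin{enumerate}[\upshape(a)]
\item If $h$ is polyhomogeneous with exponents in $E\subset[0,\infty)$, then
$L_0v=h$ has a polyhomogeneous solution with exponents in
$E\cup(\{\nu_j\}+\N)$.
\item There is a real polyhomogeneous solution $v_\psi=U^{-1}\psi$ of
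$L_0v_\psi=0$ with leading term $r^{\nu_0}b_0$.
\item Every nonzero polyhomogeneous solution of $L_0v=0$ has leading term
$r^{\nu_j}b$ for some $j$ and some nonzero $b\in\ker(\nu-\nu_j)$. If $j=0$, it
is a multiple of $v_\psi$.
\end{enumerate}
\end{lemma}

If $v$ is polyhomogeneous and $L_0v$ decays rapidly, Green's formula gives
\begin{equation}\label{eq:green}
\ang{r^{-2}UL_0v,\psi}=\cW(v):=\lim_{r\to\infty}
\big(\ang{v,Dv_\psi}-\ang{Dv,v_\psi}\big).
\end{equation}

\begin{proof}
By Lemma~\ref{lem:indicial}(a), it is enough to prove (a) for rapidly decaying
$h$. Put $f=r^{-2}Uh$.

In case (S), the Riesz theorem solves $Pu=f$ in the completion of
$C_c^\infty(X)$ with respect to $\ang{Pu,u}$. Then $v=U^{-1}u$ has
$\norm v_0<\infty$. Elliptic regularity and Lemma~\ref{lem:indicial}(b) give
(a). For (b), extend $r^{\nu_0}b_0$ to a solution modulo $O(r^{-\infty})$, and
remove the error by (a).

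In case (C), the constant $\psi=b_0$ proves (b). By
Lemma~\ref{lem:indicial}(a) there is a function $v_1$ with leading term
$b_0\log r$ for which $L_0v_1$ decays rapidly. Since $\cW(v_1)=-1$, subtracting
a multiple of $v_1$ reduces (a) to the case $\int f=0$. Radial integration and
the Poincar\'e inequality give $\norm{r^{-1-\delta}(u-c)}\leq C\norm{\nabla u}$,
where $c$ is the mean of $u$ over a fixed ball. Hence $\ang{\cdot,f}$ is bounded
in the norm $\norm{\nabla u}$. The Riesz theorem gives a solution with
$\norm v_{-\delta}<\infty$, and we conclude as before.

For (c), Lemma~\ref{lem:indicial}(b) leaves three alternatives to the stated
form: $v$ decays rapidly, or it has leading power $r^{-\nu_j}$ with $\nu_j>0$,
or it has leading term a multiple of $b_0\log r$ in case (C). The last
contradicts $\cW(v)=0$. In the first two, integration by parts shows that the
quadratic form of $P$ vanishes on $Uv$, and so $v=0$. If $j=0$, apply this to
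$v$ minus a multiple of $v_\psi$.
\end{proof}

\section{Estimates for the resolvent}\label{sec:resolvent}

Throughout this section $\sigma$ lies in
$\Sigma=\{0\leq\Im\sigma\leq1\}\setminus\{0\}$.

\subsection{Near infinity}

\begin{lemma}\label{lem:apriori}
There is a cutoff $\chi_*=\chi_\Lambda$ with the following property. Suppose
$L_\sigma v=h\in\cH^\delta$. Assume either that $v\in\cH^\delta$, or that
$\Im\sigma>0$ and $e^{-\epsilon r}v\in\cH^\delta$ for all $\epsilon>0$. Then
$v\in\cH^\delta$, and
\begin{equation}\label{eq:low-est}
\norm v_{-\delta}\leq C\ang\sigma^M\big(\norm h_\delta+\norm{\chi_*v}_0\big).
\end{equation}
For any seminorms $\sn_\pm$ of $\cH^{\pm\delta}$ there is a seminorm $\sn'$ of
$\cH^\delta$ with
\begin{equation}\label{eq:high-est}
\sn_-(v)+|\sigma|\,\sn_+(v)\leq C\ang\sigma^M\big(\sn'(h)+\norm{\chi_*v}_0\big).
\end{equation}
Moreover $r^{1/2}v=v_\infty+O(r^{\delta-1/2})$ for some
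$v_\infty\in C^\infty(Z)$. The remainder is conormal, and both terms obey the
same bounds as $\sn_+(v)$.
\end{lemma}

\begin{proof}
\emph{Angular derivatives.} Take $\epsilon=0$ in the first case and
$0<\epsilon\leq\Im\sigma$ in the second. For $m\in\N$ and large $\Lambda$, set
\[
v_m=(1+\nu^2)^m(1-\chi_\Lambda)v,\qquad \omega=re^{-2\epsilon r},\qquad
W=(1+2\epsilon r)e^{-2\epsilon r}.
\]
Pair equation \eqref{eq:phi} for $\phi=r^{1/2}v_m$ with $2\omega\phi'$, and take
real parts. The boundary terms vanish, so
\begin{equation}\label{eq:multiplier}
2\Re\int e^{-2\epsilon r}\ang{L_\sigma v_m,(D+\tfrac12)v_m}\frac{dr}r
=\int\Big[(\omega'+4\omega\Im\sigma)\norm{\phi'}^2
-\ang{(\omega B)'\phi,\phi}\Big]dr.
\end{equation}
We have $\omega'+4\omega\Im\sigma\geq W$. Also, $-(\omega B)'$ equals
$Wr^{-2}(\nu^2-\frac14)$ up to a form bounded by
$CWr^{-3}\norm{\cdot}_{H^1}^2$. Finally, $W'\leq0$ and
\begin{equation}\label{eq:hardy-id}
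\norm{\phi'}^2=r^{-1}\big(\norm{Dv_m}^2+\tfrac14\norm{v_m}^2\big)
+\tfrac12\partial_r\norm{v_m}^2.
\end{equation}
The right side of \eqref{eq:multiplier} is therefore at least
$J-C\Lambda^{2\delta-1}I$, where
\[
J=\int W\big(\norm{Dv_m}^2+\norm{\nu v_m}^2\big)\frac{dr}r,\qquad
I=\int Wr^{-2\delta}\big(\norm{Dv_m}^2+\norm{v_m}_{H^1}^2\big)\frac{dr}r.
\]
Since $W$ is nonincreasing, Cauchy--Schwarz gives
$W(r)\norm{v_m(r)}^2\leq J\log r$. Hence $I\leq CJ$, uniformly in $\Lambda$ and
$\epsilon$.

On the left side of \eqref{eq:multiplier},
\[
L_\sigma v_m=(1+\nu^2)^m\big((1-\chi_\Lambda)h-[L_\sigma,\chi_\Lambda]v\big)
+[A(1/r),(1+\nu^2)^m](1-\chi_\Lambda)v.
\]
The last commutator has order $2m+1$ and vanishes at $1/r=0$. It thus
contributes at most $C\Lambda^{2\delta-1}I$. For $\Lambda$ large, depending on
$m$, we obtain
\[
I^{1/2}\leq C\norm{r^\delta h}_{L^2(dr/r;H^{2m})}
+C\ang\sigma\norm v_{H^{2m+1}(\Lambda\leq r\leq2\Lambda)}.
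\]
Let $\epsilon\to0$. The case $m=0$ and the local $H^1$ estimate give
\eqref{eq:low-est}. Local elliptic regularity then controls all seminorms of $v$
on bounded sets, with polynomial loss in $\sigma$. So the right side of
\eqref{eq:high-est} controls $r^{-\delta}v$ and $r^{-\delta}Dv$ in
$L^2(dr/r;H^m)$ for every $m$.

\emph{Radial derivatives.} Now put $\phi=r^{1/2}v$ and $F=B\phi-r^{-3/2}h$, so
that $\phi''+2i\sigma\phi'=F$. Both $r^{-\delta}\phi'$ and $r^{1-\delta}F$ lie in
$L^2(dr;H^m)$, while $r^{-\delta}e^{-2i\sigma r}\notin L^2(dr)$. Therefore
\[
\phi'(r)=-\int_0^\infty e^{2i\sigma r'}F(r+r')\,dr'.
\]
Differentiating and using Hardy's inequality gives
\[
\norm{r^{i-\delta}\partial_r^{i+1}\phi}_{L^2(dr;H^m)}\leq
C\norm{r^{i+1-\delta}\partial_r^iF}_{L^2(dr;H^m)}.
\]
The right side involves at most $i$ radial derivatives of $\phi$. Induction on
$i$ bounds $\sn_-(v)$.

Finally, $2i\sigma\phi'=F-\phi''$ is conormal of size $r^{\delta-3/2}$.
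Integrating in $r$ gives the remaining claims.
\end{proof}

\begin{lemma}\label{lem:unique}
The operator $L_\sigma$ is injective on $\cH^\delta$. If $\sigma$ is real,
$v,L_\sigma v\in\cH^\delta$, and $u=e^{i\sigma r}Uv$, then
\begin{equation}\label{eq:flux}
\Im\ang{u,(P-\sigma^2)u}=\sigma\norm{v_\infty}^2.
\end{equation}
\end{lemma}

\begin{proof}
The identity is Green's formula on $r\leq\Lambda$ as $\Lambda\to\infty$. For
$\Im\sigma>0$, injectivity follows from $P\geq0$.

Let $\sigma$ be real and $L_\sigma v=0$. Then $v_\infty=0$. Integrating
$2i\sigma\phi'=B\phi-\phi''$ repeatedly from infinity shows that $v$ decays
rapidly. We finish with a version of Kato's argument \cite{K}.

Let dots denote derivatives in $\ell=\log r$. Choose $K$ so that
$\kappa=Ke^{-\ell}$ satisfies $\dot A\leq\kappa(A+1)$ for large $\ell$, and work
where also $\kappa\leq\frac12$. For $m\geq1$, the function
$u_m=e^{m(\ell+\kappa)}e^{i\sigma r}v$ solves
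\[
\ddot u_m-2m(1-\kappa)\dot u_m+(\Theta-A)u_m=0,\qquad
\Theta=m^2(1-\kappa)^2-m\kappa+\sigma^2e^{2\ell}.
\]
The quantity $E=\norm{\dot u_m}^2+\ang{(\Theta-A)u_m,u_m}$ satisfies
\[
\dot E-\kappa E\geq\big(4m(1-\kappa)-\kappa\big)\norm{\dot u_m}^2
+\big(\dot\Theta-\kappa(\Theta+1)\big)\norm{u_m}^2\geq0,
\]
because $\dot\Theta=2m^2\kappa(1-\kappa)+m\kappa+2\sigma^2e^{2\ell}$. So
$e^\kappa E$ increases to its limit $0$, and $E\leq0$. This gives
$\Theta\norm v^2\leq\ang{Av,v}$ for all $m$. Thus $v=0$ for large $r$, and
$v=0$ on $X$ by unique continuation.
\end{proof}

\subsection{The inverse of $L_\sigma$}

\begin{proposition}\label{prop:G}
For $\sigma\in\Sigma$ and $h\in\cH^\delta$, the equation $L_\sigma v=h$ has a
unique solution $v=G_\sigma h\in\cH^\delta$. Both $v\in\cH^0$ and $v_\infty$
depend continuously on $(\sigma,h)$. The family $G_\sigma$ is smooth in real
$\sigma\neq0$. For each $i$ and each seminorm $\sn$ of $\cH^\delta$, there are
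$C$, $M$ and a seminorm $\sn'$ with
\begin{equation}\label{eq:G}
\sn(\partial_\sigma^iG_\sigma h)\leq C\big(|\sigma|+|\sigma|^{-1}\big)^M\sn'(h)
\end{equation}
for real $0<|\sigma|\leq1$. If \textup{(i)} holds, then \eqref{eq:G} holds for
all real $\sigma\neq0$.
\end{proposition}

In particular, the boundary values
$R(\sigma)f=e^{i\sigma r}UG_\sigma(r^2U^{-1}e^{-i\sigma r}f)$ exist for
$f\in\cD_c^\infty$. Condition (i) is understood on this dense subspace of $L^2$.

\begin{proof}
\emph{Compact subsets of $\Sigma$.} On such a set we claim that
$\norm{\chi_*v}_0\leq C\sn'(L_\sigma v)$ for some $\sn'$, whenever
$v,L_\sigma v\in\cH^\delta$. Otherwise there are $\sigma_j\to\sigma\in\Sigma$
and $v_j$ with $\norm{\chi_*v_j}_0=1$ and $L_{\sigma_j}v_j\to0$ in
$\cH^\delta$. By \eqref{eq:high-est}, the $v_j$ are bounded in $\cH^\delta$. A
subsequence converges to a nonzero element of $\ker L_\sigma$, which
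contradicts Lemma~\ref{lem:unique}.

Suppose $\Im\sigma>0$ and $h$ has bounded support. By finite speed of
propagation, the solution given by
$R(\sigma)=\int_0^\infty e^{i\sigma t}P^{-1/2}\sin(t\sqrt P)\,dt$ satisfies the
second hypothesis of Lemma~\ref{lem:apriori}. So it lies in $\cH^\delta$.
Existence for general $h$ follows by density, and for real $\sigma$ by taking
limits. Compactness and uniqueness give the continuity statement.

\emph{Small real $\sigma$.} We claim that
$\norm{\chi_*G_\sigma h}_0\leq C\sigma^{-2}\sn'(h)$ for some $\sn'$. Otherwise,
after complex conjugation if necessary, there are $\sigma_j\downarrow0$ and
$v_j=G_{\sigma_j}h_j$ with
\[
\norm{\chi_*v_j}_0=1,\qquad \sigma_j^{-2}h_j\to0\text{ in }\cH^\delta.
\]
By \eqref{eq:high-est}, the $v_j$ are bounded in $\cH^{-\delta}$. A subsequence
converges locally to a nonzero $v\in\cH^{-\delta}$ with $L_0v=0$. By
Lemmas~\ref{lem:indicial}(b) and~\ref{lem:zero}(c) and the choice of $\delta$,
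we must be in case (C), with $v=cv_\psi$ and $c\neq0$.

To rule this out, put $u_j(r)=e^{i\sigma_jr}\ang{v_j(r),b_0}$. Since
$A(0)b_0=0$,
\[
(D^2+\sigma_j^2r^2)u_j=e_j,\qquad |e_j|\leq Cr^{\delta-1}+o(1)r^{-\delta}.
\]
Let $\mathsf k(\cdot,y')$ solve $((y\partial_y)^2+y^2)\mathsf k=0$, with
$\mathsf k=0$ and $y\partial_y\mathsf k=-1$ at $y=y'$. The quantity
$(y\partial_y\mathsf k)^2+y^2\mathsf k^2$ increases with $y$, so
$|\mathsf k|\leq\log(y'/y)$ for $y\leq y'$. Also
$\mathsf k=O((yy')^{-1/2})$ for $y,y'\geq1$. Variation of constants and the
behavior of $u_j$ at infinity give
\[
u_j(r)=c_jH_0^{(1)}(\sigma_jr)
+\int_r^\infty\mathsf k(\sigma_jr,\sigma_jr')\,e_j(r')\frac{dr'}{r'},\qquad
|c_j|^2=\tfrac\pi2\sigma_j|\ang{v_{j,\infty},b_0}|^2.
\]
By \eqref{eq:flux},
$|c_j|^2\leq C\norm{v_j}_{-\delta}\norm{h_j}_\delta=o(\sigma_j^2)$. Letting
$j\to\infty$ at fixed $r$ yields $|\ang{v(r),b_0}|\leq Cr^{\delta-1}$. This
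contradicts $c\neq0$. Together with \eqref{eq:high-est}, the claim proves
\eqref{eq:G} for $i=0$ and $|\sigma|\leq1$.

\emph{Large real $\sigma$.} By (i) and \eqref{eq:low-est}, the operator
$r^{-1-\delta}R(-\sigma)\chi_*$ is polynomially bounded on $L^2$. Since
$\ang{R(\sigma)f,f'}=\ang{f,R(-\sigma)f'}$ for $f,f'\in\cD_c^\infty$, so is
$\chi_*R(\sigma)r^{-1-\delta}$. That is,
$\norm{\chi_*G_\sigma h}_0\leq C|\sigma|^M\norm h_\delta$. Now
\eqref{eq:high-est} gives \eqref{eq:G} for $i=0$.

\emph{Derivatives.} The operator
$L'G_\sigma=\sigma^{-1}(1-L_0G_\sigma-\sigma^2L''G_\sigma)$ is continuous on
$\cH^\delta$. By uniqueness,
$G_{\sigma'}-G_\sigma=G_{\sigma'}(L_\sigma-L_{\sigma'})G_\sigma$. Hence
\[
\partial_\sigma G_\sigma=-\sigma^{-1}G_\sigma
\big(1-L_0G_\sigma+\sigma^2L''G_\sigma\big),
\]
and \eqref{eq:G} follows by induction on $i$.
\end{proof}

\section{The expansion at low energy}\label{sec:low}

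By \eqref{eq:L}, the model operator at $\tf$ is
\[
\hat L=-(y\partial_y)^2+\nu^2-2iy\big(y\partial_y+\tfrac12\big),
\]
and $L_\sigma=\hat L+A(1/r)-A(0)$ on the end.

\begin{lemma}\label{lem:tf}
Let $\hat e$ be conormal of order $1$ at $y=\infty$, and polyhomogeneous at
$y=0$ with exponents in $E\subset(0,\infty)$. Then $\hat L\hat v=\hat e$ has a
solution that is of class $\cH^\delta$ near $y=\infty$ and polyhomogeneous at
$y=0$ with exponents in $E\cup(\{\nu_j\}+\N)$. In case \textup{(C)}, its term of
exponent $0$ is a constant multiple of $b_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:indicial}(a) we may assume $\hat e=O(y^\infty)$ at $0$. For
$u=e^{iy}y^{-(n-2)/2}\hat v$, the equation becomes
\[
(\Delta_{C(Z)}+y^{-2}V_Z-1)u=e^{iy}y^{-(n+2)/2}\hat e.
\]
The potential $y^{-2}V_Z$ is admissible on the product cone over $(Z,k(0))$.
Apply Proposition~\ref{prop:G} there with $\sigma=1$, and then
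Lemma~\ref{lem:tips}.
\end{proof}

\begin{proposition}\label{prop:low}
Let $h_\sigma\in\cH^\delta$ be smooth in $\sigma\in\R$ and supported in a fixed
bounded set. Then $v=G_\sigma h_\sigma$ is conormal on $\Xres$, of order $0$ at
$\bface$. It is polyhomogeneous at $\zf$ with exponents in $\N\cup\Even$, and at
$\tf$ with exponents in $\Odd$. Its term of exponent $\nu_0$ at $\tf$ is
\begin{equation}\label{eq:tf-lead}
\frac{\ang{r^{-2}Uh_0,\psi}}{\Gamma(1+\nu_0)}\,
(\tau/2)^{\nu_0}e^{\tau r}K_{\nu_0}(\tau r)\,b_0,\qquad \tau=-i\sigma,
\end{equation}
where $K_{\nu_0}$ is the modified Bessel function.
\end{proposition}

\begin{proof}
Call $e$ an \emph{error of size $m$} if it is conormal of order $1$ at $\bface$
and polyhomogeneous at $\zf$ and $\tf$, with exponents that lie in
$\N\cup\Even$ and $\Odd$ respectively and are at least $m$. Then $h_\sigma$ is
an error of size $0$. We remove the terms of exponent $m$ from such an error in
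two steps. The inclusions
\[
(\N\cup\Even)+\nu_j\subset\Odd,\qquad \Odd+\nu_j\subset\Even
\]
ensure that no exponents outside the two sets are created.

\emph{The step at $\zf$.} Consider a term $\sigma^m(\log\sigma)^le_l$ of $e$ at
$\zf$. By the joint expansion, $e_l$ is polyhomogeneous on $X$ with exponents in
$(\Odd-m)\cap[0,\infty)$. Solve $L_0v_l=e_l$ by Lemma~\ref{lem:zero}(a), and
subtract from $e$ the function
\[
L_\sigma\big(\sigma^m(\log\sigma)^l\chi(\sigma r)v_l\big).
\]
This cancels the given term. The commutator with $\chi(\sigma r)$ is supported
away from $\zf$. The operator $\sigma L'+\sigma^2L''$ raises exponents at $\zf$
and, by \eqref{eq:L}, does not lower them at $\tf$. Nothing changes near
$\bface$. After doing this for each $l$, we have an error of size $m$ whose
exponents at $\zf$ exceed $m$.

\emph{The step at $\tf$.} Consider a term
$\sigma^m(\log\sigma)^l\hat e_l(y,z)$ of the new error at $\tf$. The exponents
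of $\hat e_l$ at $y=0$ are now positive. Solve $\hat L\hat v_l=\hat e_l$ by
Lemma~\ref{lem:tf}, and write $\hat v_l=c_lb_0+o(1)$ as $y\to0$. In case (S),
$c_l=0$. With $\zeta=1-\chi_\Lambda$, subtract
\begin{equation}\label{eq:tf-step}
L_\sigma\Big(\sigma^m(\log\sigma)^l
\big[\zeta\,\hat v_l(\sigma r)+c_l\,\chi(\sigma r)(v_\psi-\zeta b_0)\big]\Big).
\end{equation}
This cancels the given term. The other contributions have exponents greater
than $m$ at $\tf$. Indeed $A(1/r)-A(0)=O(1/r)$, the commutator with $\zeta$ has
bounded support, and $v_\psi-b_0=O(1/r)$ in case (C). They have order $1$ at
$\bface$, because $1/r=\sigma/y$. At $\zf$, the bracket in \eqref{eq:tf-step}
equals $c_lv_\psi$ plus terms of positive exponent. Since $L_0v_\psi=0$, no term
of exponent $m$ reappears there.

All exponents of the error now exceed $m$. Repeating the two steps, we obtain
for each $m$ a finite sum $v^{(m)}$ for which
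$e^{(m)}=h_\sigma-L_\sigma v^{(m)}$ is an error of size $m$. The function
$v^{(m)}$ has expansions of the asserted kind, and it lies in $\cH^\delta$ for
each $\sigma>0$. For $m'>m$, all exponents of $v^{(m')}-v^{(m)}$ are at least
$m$.

The functions $(\sigma\partial_\sigma)^ie^{(m')}$ are $O(\sigma^{m'-1})$ in
$\cH^\delta$. By \eqref{eq:G}, any fixed number of tangent derivatives of
$v-v^{(m')}=G_\sigma e^{(m')}$ is $O(\sigma^{m'-M})$, with $M$ independent of
$m'$. Taking $m'$ large shows that $v-v^{(m)}$ is conormal, of order $m-1$ at
$\zf$ and $\tf$ and of order $0$ at $\bface$. This proves the expansions.

It remains to identify the leading term. The coefficient of
$\sigma^{\nu_0}(\log\sigma)^l$ at $\tf$ is annihilated by $\hat L$, is conormal
at $y=\infty$, and is $O(y^{-\nu_0-\epsilon})$ at $y=0$ for all $\epsilon>0$.
By Bessel's equation and conormality, its $b_j$ component is a multiple of
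$e^{-iy}K_{\nu_j}(-iy)$. The bound at $0$ forces $j=0$. So the terms of
exponent $\nu_0$ at $\tf$ have the form
\[
\sum_la_l(\log\sigma)^l\,\tau^{\nu_0}e^{\tau r}K_{\nu_0}(\tau r)\,b_0 .
\]
Let $\sum_l(\log\sigma)^l\tilde v_l$ be the terms of exponent $0$ at $\zf$.
Then $L_0\tilde v_0=h_0$, and $L_0\tilde v_l=0$ for $l\geq1$. Matching at the
corner, $\tilde v_l$ begins with
$a_l2^{\nu_0-1}\Gamma(\nu_0)r^{-\nu_0}b_0$ if $\nu_0>0$, and with
$(\mathrm{const}-a_l\log r)b_0$ if $\nu_0=0$. In both cases
$\cW(\tilde v_l)=2^{\nu_0}\Gamma(1+\nu_0)a_l$. Now \eqref{eq:green} gives
\eqref{eq:tf-lead}.
\end{proof}

\section{Convex, trapping, and product cones}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Suppose $\partial_x\gamma>0$. We use a Morawetz estimate. Let $u=R(\sigma)f$
with $f\in\cD_c^\infty$. Multiply $u$ and $f$ by the square root of the volume
density, taken relative to $dx$ and a fixed density on $Z$, to obtain
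$\phi=x^{1/2}v$ and $F$. Then
\[
-\phi''+B\phi-\sigma^2\phi=F,\qquad B=x^{-2}\big(A(x)-\tfrac14\big).
\]
The quadratic form of $B$ is $\int|d\phi|_\gamma^2$ plus a potential term. That
potential and its $x\partial_x$ derivative are $O(x^{-2})$. The family $A(x)$
is smooth up to $x=0$, and $A(0)\geq0$ is unitarily equivalent to $\nu'^2$.

Since $x\gamma'-2\gamma=o(\gamma)$ at both ends, $x\gamma'\geq\kappa\gamma$ for
some $\kappa\in(0,1]$. Also $x\gamma'\geq\gamma$ on $(0,2x_1]$ if $x_1$ is
small. Choose $\omega$ with $\omega=x$ on $(0,x_1]$, with
$0<x\omega'/\omega\leq1$ everywhere, and with $x\omega'/\omega=\kappa/(1+x)$
for $x\geq2x_1$. Then $\omega$ is bounded, $\omega'\geq c(1+x)^{-2}$, and
$(\omega\gamma^{-1})'\leq0$.

For $E=\norm{\phi'}^2+\sigma^2\norm\phi^2-\ang{B\phi,\phi}$ we have
\begin{equation}\label{eq:morawetz}
(\omega E)'=\omega'\big(\norm{\phi'}^2+\sigma^2\norm\phi^2\big)
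-\ang{(\omega B)'\phi,\phi}-2\omega\Re\ang{F,\phi'}.
\end{equation}
At infinity, $E\to2\sigma\Im\ang{u,f}$ by \eqref{eq:flux}. At the tip,
Lemma~\ref{lem:tips} gives $\omega E\to\frac12\norm{v(0)}^2$, where $v(0)=0$ in
case (S). For $x\geq x_1$ we have $-(\omega B)'\geq-Cx^{-3}$, which
$\frac12\sigma^2\omega'$ absorbs when $\sigma$ is large. On $(0,x_1)$, as in
\eqref{eq:hardy-id},
\begin{multline*}
\int_0^{x_1}\big(\norm{\phi'}^2-\ang{(xB)'\phi,\phi}\big)dx
+\tfrac12\norm{v(0)}^2\\
=\int_0^{x_1}\big(\norm{xv'}^2+\ang{(A-xA')v,v}\big)\frac{dx}x
+\tfrac12\norm{v(x_1)}^2.
\end{multline*}
Here $A-xA'\geq-Cx$ for small $x$. By Cauchy--Schwarz,
\[
\int_0^{x_1}\norm v^2dx\leq
2x_1\Big(\norm{v(x_1)}^2+\int_0^{x_1}\norm{xv'}^2\frac{dx}x\Big),
\]
so this error is absorbed if $x_1$ is small. Integrating \eqref{eq:morawetz}
now gives
\[
\int_0^{x_1}\norm{xv'}^2\frac{dx}x+\int_{x_1}^\infty\omega'\norm{\phi'}^2dx
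+\sigma^2\int_0^\infty\omega'\norm\phi^2dx
\leq C\int_0^\infty\norm F\big(\sigma\norm\phi+\omega\norm{\phi'}\big)dx.
\]
If $f$ is supported in a fixed bounded set, the right side is at most
$C\norm f$ times the square root of the left side. Hence
$\norm{\chi_\Lambda R(\sigma)\chi_\Lambda}\leq C/\sigma$.

For the counterexample we use stable trapping, in the spirit of Ralston
\cite{R}. Take $\gamma=a(x)^2k$, where $a(x)=x$ outside a compact interval and
$a$ has a strict local maximum at $x_*$. On an eigenspace of $\Delta_k$ with
eigenvalue $\lambda^2$, the Laplacian is conjugate near $x_*$ to
$-\partial_x^2+\lambda^2a^{-2}+O(1)$. Let $\sigma^2\sim\lambda^2/a(x_*)^2$ be its
first Dirichlet eigenvalue on a small interval around $x_*$. By Agmon's
estimate, the eigenfunction is $O(e^{-c\lambda})$ in $H^1$ near the endpoints.
Cutting it off gives $u\in C_c^\infty(X)$ with $\norm u=1$ and
$f=(P-\sigma^2)u=O(e^{-c\lambda})$ in $L^2$. By uniqueness $u=R(\sigma)f$, so
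(i) fails. By Theorem~\ref{thm:main}, so do (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By \cite{CT}, the kernel of $\sin(t\sqrt\Delta)/\sqrt\Delta$ in the region
$t>r+r'$ is
\[
\frac1\pi(rr')^{-\frac{n-1}2}\sum_j\cos(\pi\nu_j)\,Q_{\nu_j-1/2}(\xi)\,
b_j(z)b_j(z'),\qquad \xi=\frac{t^2-r^2-r'^2}{2rr'}.
\]
For $\lambda\geq0$ and $\xi=\cosh\beta>1$, the Legendre function satisfies
\[
Q_{\lambda-1/2}(\xi)=\int_\beta^\infty
\frac{e^{-\lambda u}\,du}{\sqrt{2\cosh u-2\xi}}
=\sqrt\pi\sum_{m\geq0}\frac{\Gamma(\frac12+\lambda+2m)}{m!\,\Gamma(1+\lambda+m)}
(2\xi)^{-\frac12-\lambda-2m}.
\]
Expand each power of $t^2-r^2-r'^2$ binomially in $r'^2/(t^2-r^2)$. The result
is a double series with positive terms. Integrating it against $w_1$ gives the
first formula of the theorem, once we check convergence.

Fix $r_1<r'<r_2$. For $s\geq r_2$,
\[
\xi=\frac s{r'}+\frac{s^2-r'^2}{2rr'}\geq\frac{r_2}{r'}>1,
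\]
so $Q_{\nu_j-1/2}(\xi)\leq Ce^{-c\nu_j}$ uniformly in $r$. Also
$|\mu_{j,m}|\leq\norm{w_1}r_1^{1+\nu_j+2m}$. Comparison with the positive
series at $r'$ shows that the $(j,m,l)$ term is at most
\[
C\norm{w_1}\,e^{-c\nu_j}(r_1/r')^{2m+2l}\sup|b_j|.
\]
By Weyl's law and the polynomial growth of $\sup|b_j|$, this is summable. We may
therefore let $r\to\infty$ term by term, which gives the second formula. The
same bound holds for complex $s$ with $\Re s\geq r_2$, which justifies termwise
differentiation.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The implication (i)$\Rightarrow$(ii) follows by restricting the next theorem to
$\scri^+$. Let $\theta(t)=1-\chi(t)$, so that $\theta w=w$ for $t\geq2$ and
$\theta w=0$ for $s\ll0$. The past is treated by time reversal.

\begin{theorem}\label{thm:refined}
Assume \textup{(i)}, and let $w$ solve \eqref{eq:IVP}. Then $\theta w$ is
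polyhomogeneous at all faces of $\overline M$, with exponents in
\[
\begin{cases}
\frac{n-1}2+\N,\ \text{without logarithms},&\text{at }\scri^+,\\
\frac n2+\Odd&\text{at }C_+,\\
1+\Even&\text{at }K_+,\\
\{\nu_j'-\frac{n-2}2\}+\N&\text{at }\cf.
\end{cases}
\]
Moreover, there is an $\eta>0$ such that, for $s\geq1$ and outside any fixed
neighborhood of the cone points,
\begin{equation}\label{eq:uniform}
|w-w_{\mathrm{lead}}|\leq
Cs^{-\eta}\,r^{\nu_0-\frac{n-2}2}(t^2-r^2)^{-\nu_0-\frac12}.
\end{equation}
\end{theorem}

We begin with some remarks that do not use (i). We may take the data real. Put
\[
\Phi(s,\cdot)=U^{-1}(\theta w)(s+r,\cdot),\qquad
f=\theta''w+2\theta'\partial_tw,\qquad
h_\sigma=r^2U^{-1}e^{-i\sigma r}\hat f(\sigma).
\]
Then $h_\sigma$ has fixed bounded support, and it is Schwartz along horizontal
lines with values in $\cH^\delta$. For $0<\Im\sigma\leq1$ we have
$\hat\Phi(\sigma)=v(\sigma):=G_\sigma h_\sigma$. Since $P\psi=0$, the pairing
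$\ang{\partial_tw,\psi}$ is constant in time. Therefore
\begin{equation}\label{eq:moment}
\ang{r^{-2}Uh_0,\psi}=\int\theta'\ang{\partial_tw,\psi}\,dt=\ang{w_1,\psi}.
\end{equation}
On a line $\Im\sigma=\epsilon>0$, the resolvent is bounded on $L^2$. By
Lemma~\ref{lem:apriori}, $v$, $v_\infty$ and the remainder there decay rapidly
along this line. So $\cR_+[w]=\lim r^{1/2}\Phi$ exists and is smooth, it
vanishes for $s\ll0$, and
\begin{equation}\label{eq:rad-hat}
\widehat{\cR_+[w]}(\sigma)=v_\infty(\sigma),\qquad 0<\Im\sigma\leq1.
\end{equation}

\begin{lemma}\label{lem:fourier}
Let $a$ be conormal on $\Xres$ and supported in $\sigma\leq\sigma_0/2$. Suppose
it has orders $\alpha,\beta>-1$ at $\zf,\tf$ and order $0$ at $\bface$. Then
$\int_0^\infty e^{-i\sigma s}a\,d\sigma$ is conormal on $\overline M$, of orders
$\alpha+1$, $\beta+1$ and $0$ at $K_+$, $C_+$ and $\scri^+$.
\end{lemma}

\begin{proof}
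Let $\varpi=\rho_{\zf}^\alpha\rho_{\tf}^\beta$. Then
$\sigma\partial_\sigma\log\varpi$ lies between $\alpha$ and $\beta$. In
particular $\varpi$ is integrable in $\sigma$ uniformly in $r$, which settles
the case of bounded $s$. For large $s$, split the integral with
$\chi(\sigma s)$. Estimate the part $\sigma\leq2/s$ directly. In the other part,
integrate by parts more than $1+\max(\alpha,\beta)$ times. Both parts are
$O(s^{-1}\varpi|_{\sigma=1/s})$, which is the claimed weight by \eqref{eq:bdf}.
The same applies to derivatives, since $s\partial_s$ corresponds to
$-\sigma\partial_\sigma-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
By Propositions~\ref{prop:G} and~\ref{prop:low}, $v(\sigma)$ is integrable over
the real line on each bounded subset of $X$. On such a set $\Phi$ is tempered
in $s$, and its Fourier transform equals $v$ away from $\sigma=0$. So $\Phi$
differs from the inverse transform of $v$ by a polynomial in $s$. Both tend to
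$0$ as $s\to-\infty$, so the polynomial vanishes, and
\[
\Phi=\frac1\pi\Re\int_0^\infty e^{-i\sigma s}v(\sigma)\,d\sigma.
\]

\emph{The faces $K_+$, $C_+$ and $\cf$.} Split $v$ by a smooth cutoff in
$\sigma$. By \eqref{eq:G}, the part away from $\sigma=0$ contributes a Schwartz
function of $s$ with values in $\cH^\delta$. Lemma~\ref{lem:fourier} applies to
the other part. Hence $\Phi$ is conormal, of order at least $0$ at $K_+$, $C_+$
and $\scri^+$.

The radial vector fields at $\zf$ and $\tf$ are $\sigma\partial_\sigma$ and
$\sigma\partial_\sigma-r\partial_r$. The Fourier transform turns them into
$-s\partial_s-1$ and $-s\partial_s-r\partial_r-1$. By Propositions~\ref{prop:test}
and~\ref{prop:low} and Lemma~\ref{lem:fourier}, $\Phi$ is polyhomogeneous at
$K_+$ and $C_+$, with exponents in $1+(\N\cup\Even)$ and $1+\Odd$ respectively.
Near the cone points these statements hold with values in $\cD^\infty$. So
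Lemma~\ref{lem:tips} gives the expansion at $\cf$.

\emph{The face $\scri^+$.} Put $\Psi=r^{1/2}\Phi$ and $\rho=1/r$. For large $r$
the wave equation reads
\[
-2\partial_s\partial_\rho\Psi=
\big((\rho\partial_\rho)^2+\rho\partial_\rho-A(\rho)+\tfrac14\big)\Psi.
\]
Apply $\partial_\rho^N$. The right side then involves only
$\partial_\rho^i\Psi$ with $i\leq N$, and their derivatives by
$\rho\partial_\rho$ and $\partial_z$. Integrate in $s$ from the region where
$\Psi=0$. By induction,
\[
\rho^N\partial_\rho^N\Psi=O\big(r^{1/2}(\ang s/r)^N\big),
\]
together with all tangent derivatives. Since
$\rho^N\partial_\rho^N=\prod_{i<N}(\rho\partial_\rho-i)$,
Proposition~\ref{prop:test} shows that $\Psi$ has exponents in $\N$ at
$\scri^+$, without logarithms.

\emph{The exponents at $K_+$.} Suppose some exponent outside $1+\Even$ occurs,
and let $a$ be the least one. Then $a-1$ and $a-2$ do not occur. For large $s$,
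\[
(L_0+iL'\partial_s-L''\partial_s^2)\Phi=0,
\]
so each coefficient of $s^{-a}(\log s)^l$ lies in $\ker L_0$. By
Lemma~\ref{lem:zero}(c), a nonzero coefficient grows like $r^{\nu_j}$ for some
$j$. The joint expansion with $C_+$ then gives $a-\nu_j\in1+\Odd$. Thus
$a\in1+\Even$, a contradiction. Multiplying by $U$ now gives the four exponent
sets in the theorem.

\emph{The leading term.} We use the classical formula
\[
(\tau/2)^\lambda K_\lambda(\tau r)=\frac{\sqrt\pi\,r^\lambda}{\Gamma(\frac12-\lambda)}
\int_r^\infty e^{-\tau t}(t^2-r^2)^{-\lambda-1/2}\,dt.
\]
It holds for $\lambda<\frac12$, and for all $\lambda$ by analytic continuation
of distributions. Away from $\sigma=0$, the function \eqref{eq:tf-lead} is a
symbol in $\sigma$, so that part contributes $O(s^{-\infty})$. Let $c_0$ be the
constant in \eqref{eq:leading}. By \eqref{eq:moment} and
Lemma~\ref{lem:fourier}, the term of $\Phi$ of exponent $1+\nu_0$ at $C_+$ is
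\[
c_0\ang{w_1,\psi}\,r^{\nu_0}(t^2-r^2)^{-\nu_0-1/2}\,b_0 .
\]

The least possible exponent at $K_+$ is $1+2\nu_0$. As above, its coefficients
lie in $\ker L_0$, and the joint expansion shows that they contain no power of
$r$ above $r^{\nu_0}$. By Lemma~\ref{lem:zero}(c), they are multiples of
$v_\psi$. Matching with the term at $C_+$ shows that the term of exponent
$1+2\nu_0$ is $c_0\ang{w_1,\psi}v_\psi s^{-1-2\nu_0}$.

Thus $\Phi-U^{-1}w_{\mathrm{lead}}$ has order greater than $1+\nu_0$ at $C_+$,
greater than $1+2\nu_0$ at $K_+$, and at least $\frac12$ at $\scri^+$. By
\eqref{eq:bdf}, this is \eqref{eq:uniform}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
If (ii) holds, then $\partial_s\cR_+[w]=O(s^{-3/2+\epsilon})$, so (iii) holds.

Assume (iii), and fix a large $\Lambda$. For real $f\in\cD^\infty$ supported in
$r\leq\Lambda+1$, let $w$ have data $(0,f)$ and put $Tf=\partial_s\cR_+[w]$. The
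function $R(\sigma)f$ is the Fourier transform of $1_{t>0}w$, and it agrees with
that of $\theta w$ for large $r$. So \eqref{eq:rad-hat} gives
$\widehat{Tf}=-i\sigma v_\infty$, where $v_\infty$ is the limit associated with
$R(\sigma)f$. By (iii) and Proposition~\ref{prop:G}, this identity extends to
real $\sigma\neq0$.

By Stone's formula and \eqref{eq:flux}, the spectral measure of $f$ for
$\sqrt P$ is
\[
\frac{2\sigma}\pi\Im\ang{R(\sigma)f,f}\,d\sigma
=\frac2\pi\norm{\widehat{Tf}(\sigma)}^2\,d\sigma,\qquad\sigma>0.
\]
There is no atom at $0$. Hence
\[
\ang{\cos(t\sqrt P)f,f}=2\int\ang{Tf(s+t),Tf(s)}\,ds.
\]
Since $\int_0^\infty e^{i\sigma t}\cos(t\sqrt P)\,dt=-i\sigma R(\sigma)$, we
conclude that $|\sigma\ang{R(\sigma)f,f}|\leq2\norm{Tf}_{L^1L^2}^2$.

The map $T$ has closed graph, because $f\mapsto v_\infty(\sigma)$ is continuous
for each $\sigma\neq0$. It is therefore continuous, and for some $N$
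\begin{equation}\label{eq:lossy}
|\ang{R(\sigma)f,f}|\leq C\norm{(1+P)^Nf}^2,\qquad\sigma\geq1.
\end{equation}

It remains to trade the derivatives for powers of $\sigma$. Choose an even
$\varphi\geq0$ with $\varphi(0)=1$ and $\hat\varphi\in C_c^\infty((-1,1))$. Put
\[
\varphi_\sigma(\lambda)=
\frac{\varphi(\lambda-\sigma)+\varphi(\lambda+\sigma)}{1+\varphi(2\sigma)}.
\]
The operator $\varphi_\sigma(\sqrt P)$ is real, and it enlarges supports by at
most $1$. It satisfies $\norm{(1+P)^N\varphi_\sigma(\sqrt P)}\leq C\sigma^{2N}$.
Since $\varphi_\sigma(\sigma)=1$, the function
$(1-\varphi_\sigma(\lambda)^2)/(\lambda^2-\sigma^2)$ is bounded uniformly for
$\lambda\geq0$ and $\sigma\geq1$. For real $f\in\cD^\infty$ supported in
$r\leq\Lambda$, the spectral theorem and \eqref{eq:lossy} give
\[
|\ang{R(\sigma)f,f}|\leq
\big|\ang{R(\sigma)\varphi_\sigma(\sqrt P)f,\varphi_\sigma(\sqrt P)f}\big|
+C\norm f^2\leq C\sigma^{4N}\norm f^2.
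\]
The form $\ang{R(\sigma)f,f'}$ is symmetric on real functions, so polarization
yields (i).
\end{proof}

\end{document}
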